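\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks,linkcolor={red!50!black},citecolor={green!40!black}]{hyperref}
\usepackage[margin=30mm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\upcl}[1]{\lfloor #1\rfloor}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\Gb}{\mathbf{G}^\flat}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\last}{last}

\title[Missing an end]{Missing an end: a short proof of two theorems of Bowler and Pitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

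\begin{abstract}
Halin's conjecture on end-faithful spanning trees was disproved in the early 1990s, but three weaker versions, due to Diestel, to Diestel and K\"uhn, and to Carmesin, remained open until 2026.
Bowler and Pitz then refuted all three.
They found a connected graph, with ends of countable combined degree only, that has no topological spanning tree and in which each spanning tree misses a finitely dominated end of degree~$1$.

We give a short proof of their two main theorems, for the same graphs.
One recursion shows that every colouring of the vertices by natural numbers is bounded on a set that all rays of some end meet infinitely often.
For a spanning tree, it remains to colour each vertex by its depth.
For a topological spanning tree, a label on the edges takes the place of the depth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Call a rooted spanning tree of a graph \emph{end-faithful} if its rays from the root represent each end of the graph exactly once.
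Halin~\cite{Halin} found such trees in all countable connected graphs and conjectured that countability is not needed.
Seymour and Thomas~\cite{SeymourThomas} and Thomassen~\cite{Thomassen} gave counterexamples, each with a single end of uncountable degree.
This left room for three weaker statements.

The first says that one-ended graphs are the only obstruction.

\begin{problem}[Diestel 1992~{\cite[Problem~4.1]{Diestel}}]\label{ProbDiestel}
Suppose that a connected graph has no end-faithful spanning tree.
Must the same hold for one of its one-ended connected induced subgraphs?
\end{problem}

The second allows the tree to pass through ends.
Let $|G|$ be the space formed by a graph $G$ and its ends; see Section~\ref{sec_tst}.
A \emph{topological spanning tree} is a path-connected subspace of $|G|$ without circles that consists of all vertices, all ends and some of the edges.

\begin{problem}[Diestel and K\"uhn 2004~{\cite[Problem~7.7]{DiestelKuhn}}]\label{ProbDK}
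Does $|G|$ contain a topological spanning tree whenever $G$ is connected?
\end{problem}

The third concerns only the ends of finite degree, which are called \emph{thin}.

\begin{problem}[Carmesin 2019~{\cite[Question~7.2]{Carmesin}}]\label{ProbCarmesin}
Can one find, in every connected graph, a rooted spanning tree that represents each thin end exactly once?
\end{problem}

Bowler and Pitz~\cite{BP} recently showed that all three answers are negative.

\subsection*{Our results}
We give a simpler proof of the two theorems of Bowler and Pitz.
Their graphs are defined as follows.

Let $\N=\{1,2,\dots\}$.
By a \emph{sequence} we mean a map from a countable ordinal to $\N\times\{0,1\}$ whose first coordinates, its \emph{values}, are distinct.
Its second coordinates are its \emph{bits}.
It is \emph{co-infinite} if infinitely many numbers in $\N$ are not among its values.
We write $s\le t$ if $s$ is an initial segment of~$t$, possibly $t$ itself.
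A sequence $s$ that has a last entry is a \emph{successor}.
The value of this entry is $\last(s)$, and deleting the entry gives the \emph{predecessor}~$s^\star$.
A successor $s\le t$ is a \emph{record} of $t$ if all values of $t$ after $s$ exceed $\last(s)$, and a \emph{$0$-record} if in addition its last bit is~$0$.

\begin{definition}[\cite{BPChromatic}]
The vertices of $\BG$ are the co-infinite sequences with all bits~$0$.
Its edges are the pairs $s^\star t$ in which $t$ is a vertex and $s$ is a record of~$t$.
\end{definition}

The original definition of $\BG$ has no bits.
We add them in order to treat both graphs at once.
The \emph{combined degree} of an end is its degree plus the number of vertices dominating it, and a tree \emph{misses} an end if none of its rays belongs to that end.

\begin{theorem}[Bowler and Pitz~{\cite[Theorem~1.5]{BP}}]\label{FirstThm}
The graph $\BG$ is a connected graph of order $2^{\aleph_0}$ with the following properties.
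\begin{enumerate}[(i)]
\item All its ends have countable combined degree.
\item Each of its spanning trees misses an end.
\item If $Z\subseteq|\BG|$ is path-connected and includes every vertex and every end, then there is a circle in~$Z$.
\end{enumerate}
\end{theorem}

\begin{definition}[\cite{BP}]
The vertices of $\Gb$ are the co-infinite sequences $t$ such that every non-empty $t'\le t$ of limit length has infinitely many $0$-records.
Its edges are the pairs $s^\star t$ in which $t$ is a vertex and $s$ is a successor that equals $t$ or is a $0$-record of~$t$.
\end{definition}

\begin{theorem}[Bowler and Pitz~{\cite[Theorem~1.7]{BP}}]\label{MainThm}
The graph $\Gb$ is a connected graph with the following properties.
\begin{enumerate}[(i)]
\item All its ends have countable combined degree.
\item Each of its spanning trees misses an end of degree~$1$ whose set of dominating vertices is finite and non-empty.
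\item If $Z\subseteq|\Gb|$ is path-connected and includes every vertex and every end, then there is a circle in~$Z$.
\end{enumerate}
\end{theorem}

Theorem~\ref{MainThm} settles Problems~\ref{ProbDK} and~\ref{ProbCarmesin} directly.
It settles Problem~\ref{ProbDiestel} through a theorem of Polat, as explained in~\cite[Section~1]{BP}.

We derive (ii) and (iii) of both theorems from one statement about colourings: every map $c$ from the vertices to $\N$ is bounded on a set $X$ which all rays of some end $\eps$ meet infinitely often.
If $c$ is the depth in a spanning tree, then $c$ tends to infinity along every ray of the tree, and so the tree misses~$\eps$.
For~(iii) we label the edges by natural numbers so that each arc uses each label only finitely often.
Then we colour each vertex by the label of the first edge on its way to the root.

The proof in~\cite{BP} instead studies the \emph{exit} of a vertex~$v$, the first vertex on the way from $v$ to the root that does not extend~$v$.
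Two successive diagonal arguments produce vertices with low exits, and a further argument shows that no ray of the tree can pass through infinitely many of them.
This analysis is then repeated for arcs, and adapted once more to~$\Gb$.
Our proof has no exits and one recursion, which serves both graphs and both kinds of tree.
It also does not use the theory of ends of $T$-graphs.
We quote only basic facts about arcs in~$|G|$.

\subsection*{History and acknowledgements}
The graph $\BG$ first appeared in a note of Bowler and Pitz on uncountable chromatic number~\cite{BPChromatic}.
The two moves of our recursion are the moves of their two diagonal arguments, and we choose the bits as in~\cite[Section~6]{BP}.
For~$\BG$, the conclusion of Lemma~\ref{Diagonal} is essentially contained in the proof in~\cite{BPChromatic}.
Looking for a suitable colour at each step, and using the limit to show that the search must succeed, is a familiar method for non-special trees; see for example Soukup~\cite[Section~3]{Soukup}.
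Splitting a spanning tree into its levels is classical too, as in Jung's work on normal trees~\cite{Jung}.

The routine properties of the graphs are known, and we reprove them.
Lemma~\ref{Adhesion} is from~\cite[Lemmas~3.4 and~6.1]{BP}, and Lemma~\ref{Intervals} is a case of a fact due to Brochet and Diestel~\cite{BrochetDiestel}.
The proof of~(i) condenses arguments from~\cite{KurkofkaPitz} and~\cite[Section~2]{BP}.
Lemmas~\ref{Guarded} and~\ref{Thin} use the same separators as~\cite[Sections~4--6]{BP}.
What is new here is the reduction of both spanning tree problems to a statement about colourings, the lemma on labels (Lemma~\ref{Labels}), and the single recursion.

\section{Ends of \texorpdfstring{$\BG$ and $\Gb$}{the two graphs}}\label{sec_ends}

An \emph{end} of a graph $G$ is a class of rays, where two rays are equivalent if for every finite $F\subseteq V(G)$ they have tails in the same component of $G-F$.
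For an end~$\eps$, this component is denoted by $C(F,\eps)$.
The finite set $F$ \emph{separates} a vertex $y\notin F$ from $\eps$ if $y\notin C(F,\eps)$.
The \emph{degree} of $\eps$ is the supremum of the sizes of its sets of disjoint rays.
A vertex \emph{dominates} $\eps$ if it sends an infinite fan to a ray in~$\eps$; no finite set then separates it from~$\eps$.

For $U\subseteq V(G)$, let $N(U)$ be the set of neighbours of $U$ outside~$U$.
We say that $\eps$ \emph{lies in} $U$ if its rays have tails in~$U$.
If $N(U)$ is finite, then each component of $G-N(U)$ is contained in $U$ or avoids~$U$.
In that case it suffices to test one ray of~$\eps$, and
\begin{equation}\label{Sep}
\text{$N(U)$ separates a vertex $y\notin N(U)$ from $\eps$ if exactly one of $y$ and $\eps$ lies in~$U$.}
\end{equation}

\begin{definition}[Guards]
A set $X$ of vertices \emph{guards} an end $\eps$ if every vertex outside $X$ is separated from $\eps$ by a finite subset of~$X$.
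\end{definition}

\begin{lemma}\label{Guards}
If $X$ guards~$\eps$, then $X$ contains all vertices dominating $\eps$ and infinitely many vertices of each ray in~$\eps$.
\end{lemma}

\begin{proof}
The first assertion is immediate.
If a ray in $\eps$ had a tail avoiding~$X$, then no finite subset of $X$ would separate the first vertex of this tail from~$\eps$.
\end{proof}

From now on, $G$ is either $\BG$ or~$\Gb$.
If $t$ is a non-empty sequence of limit length and $x<t$, then the least value of $t$ after $x$ is the last value of a record above~$x$.
So $t$ has infinitely many records, and $\BG$ is the subgraph of $\Gb$ induced by the vertices with all bits~$0$.
The set $V(G)$ is closed under taking initial segments.
It is also closed under passing from $t$ to $t\conc(a,b)$, that is, appending the entry $(a,b)$, provided that $a$ is not a value of~$t$, and that $b=0$ if $G=\BG$.
We write $r$ for the empty sequence and $\upcl t:=\{v\in V(G):v\ge t\}$, and we call a successor $s$ a \emph{child} of~$s^\star$.

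\begin{lemma}\label{Adhesion}
Let $s\in V(G)$ be a successor.
Then every $w\in N(\upcl s)$ other than $s^\star$ has the form $q^\star$ for a $0$-record $q<s$ of~$s$.
In particular, $N(\upcl s)$ is finite.
\end{lemma}

\begin{proof}
Let $z\ge s$ be a neighbour of~$w$.
Adjacent vertices are comparable and $w\not\ge s$, so $w<z$, and hence $w<s$.
As $w\ne s^\star$, the child $q$ of $w$ with $q\le z$ satisfies $q<s\le z$.
Since $wz$ is an edge, $q$ is a $0$-record of~$z$, and therefore of~$s$.
Finally, $s$ has only finitely many records, as their last values are distinct and at most $\last(s)$.
\end{proof}

\begin{lemma}\label{Intervals}
Any two vertices $x<y$ are joined by a path all of whose vertices $v$ satisfy $x\le v\le y$.
\end{lemma}

\begin{proof}
The initial segments of $y$ are well-ordered, so by induction it is enough to find a neighbour $v$ of $y$ with $x\le v<y$.
If $y$ is a successor, take $v=y^\star$.
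Otherwise the $0$-records of $y$ provide infinitely many neighbours $v<y$.
Those with $v<x$ lie in the finite set $N(\upcl s)$, where $s\le y$ is a child of~$x$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{FirstThm}(i) and~\ref{MainThm}(i)]
Lemma~\ref{Intervals}, with $x=r$, shows that $G$ is connected.
There are at most $\aleph_1\cdot2^{\aleph_0}=2^{\aleph_0}$ sequences, and each increasing $\omega$-sequence of even numbers gives a vertex of~$\BG$.
So $\BG$ has order~$2^{\aleph_0}$.

Let $\eps$ be an end of~$G$.
The successors $s$ for which $\eps$ lies in $\upcl s$ form a chain, because any two of the sets $\upcl s$ meet.
Their union $u$ has distinct values, so the set $X:=\{x\in V(G):x\le u\}$ is countable.
By Lemma~\ref{Guards}, it suffices to show that $X$ guards~$\eps$.

Given a vertex $y\notin X$, let $s\le y$ be minimal with $s\notin X$.
Then $s$ is a successor, since any other sequence is the union of its proper initial segments.
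Now $y$ lies in~$\upcl s$, whereas $\eps$ does not, as $s\not\le u$.
By Lemma~\ref{Adhesion}, $N(\upcl s)$ is a finite subset of~$X$, and by~\eqref{Sep} it separates $y$ from~$\eps$.
\end{proof}

\section{Every spanning tree misses an end}\label{sec_trees}

Let $c\colon V(G)\to\N$ be an arbitrary map.

\subsection*{The diagonal}
We build a sequence whose records have predecessors of small colour.
Whenever no vertex of small colour is available, we give up one value and raise the bound on the colours.

\begin{lemma}\label{Diagonal}
There are successors $s_1<s_2<\cdots$ in $V(G)$ such that:
\begin{enumerate}[(i)]
\item the records of $u:=\bigcup_n s_n$ are precisely $s_1,s_2,\dots$;
\item $c$ is bounded on $\{s_1^\star,s_2^\star,\dots\}$;
\item if $G=\Gb$, then $s_1$ has last bit~$0$, and all but finitely many $s_n$ have last bit~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b:=1$ if $G=\Gb$, and $b:=0$ if $G=\BG$.
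Start with $s_0:=r$, and put $\last(r):=0$.
At step $n\ge1$, let $a_n<a'_n$ be the two least numbers above $\last(s_{n-1})$ that are not values of~$s_{n-1}$, and let
\[
U_n:=\{v\in\upcl{s_{n-1}}:\text{all values of $v$ after $s_{n-1}$ exceed $a_n$}\}.
\]
Let $k_n$ be the number of earlier steps that failed, in the following sense.
\begin{itemize}
\item If some $v\in U_n$ has $c(v)\le k_n$, the step \emph{succeeds}.
We pick such a $v$ and put $s_n:=v\conc(a_n,b)$.
\item Otherwise the step \emph{fails}, and we put $s_n:=s_{n-1}\conc(a'_n,0)$.
\end{itemize}
See Figure~\ref{fig_steps}.
In both cases $s_n$ is a vertex, and $\last(s_n)$ is the least value of $s_n$ after~$s_{n-1}$.
As the numbers $\last(s_n)$ increase strictly,
\begin{equation}\label{Least}
\text{$\last(s_n)$ is the least value of $u$ after $s_{n-1}$.}
\end{equation}
So $s_n$ is a record of~$u$, and no sequence strictly between $s_{n-1}$ and $s_n$ is.
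This proves~(i).

Suppose that infinitely many steps fail.
If step $n$ fails, then by~\eqref{Least} all values of $u$ after $s_{n-1}$ exceed~$a_n$, so the number $a_n\ge n$ is not a value of~$u$.
Thus $u$ is co-infinite.
Each failure also contributes a $0$-record of~$u$, and all proper initial segments of $u$ are vertices.
Hence $u$ is a vertex of~$G$.
But then every failing step $n$ satisfies $u\in U_n$, and therefore $c(u)>k_n$.
This is impossible, as $k_n\to\infty$.

So the number $k$ of failing steps is finite.
At all other steps we have $c(s_n^\star)\le k$, and $s_n$ has last bit~$b$.
Step~$1$ fails, because $k_1=0$.
This proves (ii) and~(iii).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.25cm,
  val/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\scriptsize},
  rec/.style={val,draw=red!80!black,thick}]
\draw (0,0) -- (8.5,0);
\draw[densely dotted] (8.5,0) -- (9.2,0);
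\fill (0,0) circle (1.8pt);
\foreach \i/\w/\st in {1/2/rec,2/9/val,3/7/val,4/3/rec,5/5/rec,6/12/val,7/10/val,8/6/rec}
  \node[\st] at (\i,0) {$\w$};
\foreach \i/\n in {0/0,1/1,4/2,5/3,8/4}
  \node at (\i,0.55) {$s_{\n}$};
\end{tikzpicture}
\caption{A possible start of the recursion, with each vertex marked by its last value.
Steps $1$ and $3$ fail and give up the values $1$ and~$4$.
Steps $2$ and $4$ succeed.}
\label{fig_steps}
\end{figure}

\subsection*{The end of a colouring}
Fix $s_1,s_2,\dots$ and $u$ as in Lemma~\ref{Diagonal}, and put $v_n:=s_n^\star$, so that $v_n<s_n\le v_{n+1}$.
Joining each $v_n$ to $v_{n+1}$ as in Lemma~\ref{Intervals}, we obtain a ray $R$ that consists of proper initial segments of~$u$.
Let $\eps_c$ be its end, which lies in $\upcl{s_n}$ for every~$n$.
Let $X_c$ consist of $v_1,v_2,\dots$, together with $u$ if $u$ is a vertex.

\begin{lemma}\label{Guarded}
The set $X_c$ guards~$\eps_c$, and $c$ is bounded on~$X_c$.
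\end{lemma}

\begin{proof}
The second assertion follows from Lemma~\ref{Diagonal}(ii).
For the first, let $y\notin X_c$ be a vertex.
If $y\not\ge s_n$ for some~$n$, put $s:=s_n$; then $\eps_c$ lies in $\upcl s$ and $y$ does not.
Otherwise $y>u$, and $u$ is a vertex.
In this case let $s\le y$ be a child of~$u$; then $y$ lies in $\upcl s$ and $\eps_c$ does not, as $R$ avoids~$\upcl s$.

In both cases $s^\star\in X_c$, and every record $q<s$ of $s$ is a record of~$u$.
So $N(\upcl s)$ is a finite subset of $X_c$, by Lemmas~\ref{Adhesion} and~\ref{Diagonal}(i).
By~\eqref{Sep}, it separates $y$ from~$\eps_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FirstThm}(ii)]
We argue for both graphs.
Given a spanning tree $S$ of~$G$, let $c(v)$ be the number of vertices on the $r$--$v$ path in~$S$.
Then $c$ tends to infinity along every ray of~$S$.
By Lemmas~\ref{Guards} and~\ref{Guarded}, it does so along no ray in~$\eps_c$.
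Hence $S$ misses~$\eps_c$.
\end{proof}

\section{Topological spanning trees}\label{sec_tst}

The space $|G|$ consists of the $1$-complex of $G$ and the ends of~$G$, with the topology \textsc{Top} of~\cite[Section~2]{DiestelKuhn}.
The basic neighbourhoods of an inner point of an edge are the open intervals around it in that edge.
Those of a vertex $v$ are the \emph{open stars}, which contain a half-open segment $[v,z)$ of each edge at~$v$.
A basic neighbourhood $\hat C(F,\eps)$ of an end~$\eps$, for a finite $F\subseteq V(G)$, consists of the subcomplex $C(F,\eps)$, the ends lying in it, and a half-open segment $[y,z)$ of each edge from a vertex $y\in C(F,\eps)$ to~$F$.
\emph{Arcs} and \emph{circles} are subspaces homeomorphic to $[0,1]$ and to the unit circle, respectively, and $xAy$ is the subarc of an arc $A$ between $x$ and~$y$.

The space $|G|$ is Hausdorff~\cite[Section~2]{DiestelKuhn}, which gives two standard facts.
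\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} In a path-connected subspace without circles, any two distinct points are joined by exactly one arc.
Indeed, in a Hausdorff space every path between distinct points contains an arc between them~\cite[Lemma~2.1]{DiestelKuhn}, and the union of two different such arcs contains a circle.
\item\label{T2} If an arc $A$ meets the interior $\mathring e$ of an edge $e$ but has no endpoint there, then $e$ is a subarc of~$A$.
Indeed, $A\cap\mathring e$ is both open and closed in the interval~$\mathring e$, and $A$ is closed in~$|G|$.
\end{enumerate}
We also need a form of the well-known jumping arc lemma; compare~\cite[Lemma~5.1]{BP}.

\begin{lemma}[Jumping arcs]\label{Jump}
Let $U\subseteq V(G)$ be such that $N(U)$ is finite.
Let $A$ be an arc whose endpoints are vertices or ends, exactly one of which lies in~$U$.
Then $A$ contains an edge between $U$ and~$N(U)$.
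\end{lemma}

\begin{proof}
Delete the interiors of all edges between $U$ and $N(U)$ from~$|G|$, and call the remaining space~$Y$.
Let $Y_U$ consist of the subcomplex $G[U]$ and the ends lying in~$U$.
Each point of $Y$ has a neighbourhood that meets only one of $Y_U$ and $Y\setminus Y_U$: take the interior of an edge, an open star, or a set $\hat C(N(U),\eps)$.
The connected set $A$ meets both, so $A\not\subseteq Y$.
Now apply~\ref{T2}.
\end{proof}

Taking $U=V(G)\setminus\{v\}$, we see that every arc from a vertex $v$ to another vertex or to an end begins with an edge at~$v$.

\begin{definition}[Labels]
The \emph{label} of an edge $xy$ of $G$ with $x<y$ is the first value of $y$ after~$x$.
\end{definition}

\begin{lemma}\label{Labels}
An arc in $|G|$ contains only finitely many edges with any given label.
\end{lemma}

\begin{proof}
Suppose not, and let $k$ be the least label that occurs infinitely often on the arc.
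The edges of smaller label cut the arc into finitely many pieces.
So some subarc $A$ has infinitely many edges of label $k$ and none of smaller label.
With a suitable orientation, $A$ traverses two edges of label $k$ upwards: first one from $x$ to $y>x$, and later one from $x'$ to $y'>x'$.

Let $s\le y$ be the child of~$x$, so that $\last(s)=k$.
The value $k$ occurs in $y'$ only once, directly after $x'\ne x$.
Hence $y'\notin\upcl s$.
By Lemma~\ref{Jump}, the arc $yAy'$ contains an edge $wz$ with $w\in N(\upcl s)$ and $z\ge s$.
This arc avoids $x=s^\star$, so Lemma~\ref{Adhesion} gives $w=q^\star$ for a record $q<s$ of~$s$.
Then $wz$ has label $\last(q)<k$, contrary to the choice of~$A$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{FirstThm}(iii) and~\ref{MainThm}(iii)]
Suppose that there is no circle in~$Z$.
For each vertex $v\ne r$, let $e_v$ be the last edge of the unique arc in $Z$ from $r$ to~$v$, and let $c(v)$ be the label of~$e_v$.
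Put $c(r):=1$, and let $A$ be the arc in $Z$ from $r$ to~$\eps_c$.

For a vertex $v\ne r$ on~$A$, the edge $e_v$ is the last edge of $rAv$, by~\ref{T1}.
So these edges $e_v$ are distinct edges of~$A$.
As $c$ is bounded on~$X_c$, Lemma~\ref{Labels} shows that $A\cap X_c$ is finite.

Let $x$ be the last point of $A$ in $X_c\cup\{r\}$, and let $xy$ be the first edge of $xA\eps_c$.
Then $yA\eps_c$ avoids~$X_c$.
But by Lemma~\ref{Guarded}, some finite $F\subseteq X_c$ separates $y$ from~$\eps_c$.
Lemma~\ref{Jump}, applied to the vertex set of $C(F,\eps_c)$, shows that $yA\eps_c$ meets~$F$, a contradiction.
\end{proof}

\section{Thin ends}\label{sec_thin}

It remains to find the degree and the dominating vertices of $\eps_c$ in~$\Gb$.
We keep the notation of Section~\ref{sec_trees}.

\begin{lemma}\label{Thin}
If $G=\Gb$, then $\eps_c$ has degree~$1$, and its set of dominating vertices is finite and non-empty.
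\end{lemma}

\begin{proof}
Let $M$ be the set of predecessors of the $0$-records of~$u$, which is finite by Lemma~\ref{Diagonal}(i) and~(iii).
Every record of $s_n$ is a record of~$u$, so Lemma~\ref{Adhesion} gives
\[
N(\upcl{s_n})\subseteq M\cup\{v_n\}.
\]
As $M$ is finite, $u$ is not a vertex, and so no vertex lies in all of the decreasing sets~$\upcl{s_n}$.
By~\eqref{Sep}, each vertex $y\notin M$ is therefore separated from $\eps_c$ by $N(\upcl{s_n})$ for all large~$n$.

So $M$ contains all dominating vertices, and a ray in $\eps_c$ that avoids $M$ contains $v_n$ for all large~$n$.
Since every ray has a tail avoiding~$M$, any two rays in $\eps_c$ meet.
Finally, $s_1$ is a $0$-record of~$u$, and hence of $v_2,v_3,\dots$.
Thus $v_1$ has infinitely many neighbours on~$R$, and it dominates~$\eps_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}(ii)]
We saw in Section~\ref{sec_trees} that each spanning tree of $\Gb$ misses an end of the form~$\eps_c$.
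By Lemma~\ref{Thin}, this end is as required.
\end{proof}

\section{An open problem}

A colouring can show that a tree has no ray in some end, but our argument gives no way of forcing two.
So it does not touch the following question.

\begin{problem}[Bowler and Pitz~{\cite[Problem~7.1]{BP}}]
Suppose that each end of a connected graph has countable degree or only countably many dominating vertices.
Must the graph have a rooted spanning tree that represents each end at most once?
\end{problem}

\end{document}
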